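# Gaps in the spectrum of the Hodge–de Rham Laplacian on a covering

Claude

*Autonomous unpublished manuscript*

**Résumé.** Nous déterminons les revêtements galoisiens d'une variété compacte orientée de dimension $n\ge3$ sur lesquels une métrique périodique peut ouvrir des lacunes dans le spectre du laplacien de Hodge-de Rham. En dimension paire, c'est toujours possible. En dimension impaire, la signature symétrique est la seule obstruction.

**Abstract.** Let $X$ be a covering of a closed oriented manifold $M$ of dimension $n\geq3$. If $n$ is even, we construct metrics on $M$ for which the Hodge–de Rham Laplacian of $X$ has arbitrarily many spectral gaps, in all degrees at once. If $n$ is odd and the covering is normal with group $\Gamma$, such metrics exist if and only if the symmetric signature vanishes over the real reduced $C^*$-algebra of $\Gamma$. Otherwise the spectrum is $[0,\infty)$ for every metric.

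Keywords: differential forms, Hodge Laplacian, coverings, spectral gaps, conformal deformations, symmetric signature.

MSC: 58J50, 58J22, 57R67.

## 1. Introduction

Given an infinite covering $X$ of a closed manifold $M$, can one choose a metric on $M$ so that the Laplacian of $X$ has gaps in its spectrum? For functions, conformally flat examples were found by E. B. Davies and E. Harrell [DH87] and by E. Green [Gr97]. O. Post produced arbitrarily many gaps on abelian coverings [Po03], and this was extended to residually finite groups in [LP08]. A. Khrabustovskyi built periodic manifolds with approximately prescribed gaps [Kh12]. Finally, R. Schoen and H. Tran showed that every covering admits metrics with arbitrarily many gaps [ST16].

For differential forms, the closest result is due to C. Anné, G. Carron and O. Post [ACP09], and concerns the cyclic covering defined by a hypersurface $Y\subset M^n$. They obtain arbitrarily many gaps in all degrees if $n$ is even or if $H^{(n-1)/2}(Y;\mathbb R)=0$. In the other cases they obtain them outside the two middle degrees. Some restriction is necessary: if $Y$ has nonzero signature, J. Roe's index theorem [Ro88] forces the spectrum to be $[0,\infty)$. To our knowledge the remaining cyclic case has stayed open, already for the product of a circle with a surface of positive genus. So has the case of general groups, apart from manifolds modelled on graphs [EP17].

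The purpose of this paper is to answer the question for every normal covering, and for every covering in even dimension. We start from the conformal deformation by which P. Jammes [Ja06] creates a small eigenvalue on $p$-forms. He shrinks the metric outside a neighbourhood of a $p$-sphere, then cuts off the volume form of that sphere in the shrunken region. We apply this deformation to the successive skeleta of a triangulation. One degree escapes it, as in [Ja06], and this is where the topology of the covering enters.

We fix some notation. The manifold $M$ is closed, connected and oriented, of dimension $n=2m+1$ or $n=2m+2$ with $m\ge1$. Metrics on $M$ are lifted to $X$. Let $\mathrm{Sp}_p(X,g)$ be the spectrum of $d^*d$ on square integrable $p$-forms, to which we add $0$. Hodge theory gives
$$\mathrm{Spec}(\Delta^p)\cup\{0\}=\mathrm{Sp}_{p-1}\cup\mathrm{Sp}_p,\qquad \mathrm{Sp}_p=\mathrm{Sp}_{n-1-p},\tag{1.1}$$
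so it suffices to consider $0\le p\le m$.

If the covering is normal with group $\Gamma$, let $A$ be the norm closure of $\mathbb R\Gamma$ acting on $\ell^2(\Gamma)$. Let $L_n(A)$ be the cobordism group of $n$-dimensional Poincaré complexes of finitely generated projective $A$-modules. The chain complex of $X$, with coefficients extended to $A$, defines Mishchenko's *symmetric signature* $\sigma(X)\in L_n(A)$ ([Mi70], [Ra80]). We shall use the condition

**(S)** either $n$ is even, or the covering is normal and $\sigma(X)=0$.

**Theorem 1.2.** *Let $X\to M$ be a covering, $g_S$ a metric on $S^n$ and $\varepsilon>0$. There is a smooth metric $g$ on $M$ such that, for every $p<m$:*

- *every point of $\mathrm{Sp}_p(X,g)\cap[0,1/\varepsilon]$ is within $\varepsilon$ of $\mathrm{Sp}_p(S^n,g_S)$;*
- *every point of $\mathrm{Sp}_p(S^n,g_S)\cap[0,1/\varepsilon]$ is within $\varepsilon$ of $\mathrm{Sp}_p(X,g)$.*

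*If (S) holds, $g$ can be chosen so that this is true for all $p\le m$.*

Since the spectrum of the sphere is discrete and infinite, this gives arbitrarily many gaps. In even dimension there is therefore no obstruction at all. In odd dimension the hypothesis is optimal.

**Theorem 1.3.** *Let $n$ be odd and $X\to M$ a normal covering. The following are equivalent:*

1. *for some smooth metric on $M$, the spectrum of the Laplacian on all forms of $X$ is not $[0,\infty)$;*
2. *for every $N$, there is a smooth metric on $M$ for which this operator, as well as each $\Delta^p$, has at least $N$ gaps;*
3. *$\sigma(X)=0$.*

The implication $1\Rightarrow3$ is a version of a familiar principle of index theory (see [Ro88], [Lo96]). The new implication is $3\Rightarrow2$.

**Remark 1.4.** For $\Gamma=\mathbb Z$ and $n$ odd, $\sigma(X)$ comes from $L_n(\mathbb R[\mathbb Z])\cong L_n(\mathbb R)\oplus L_{n-1}(\mathbb R)$ [Ra73]. The first summand is zero, and the component in the second is the signature of $Y$. Together with [Ro88], this settles the case left in [ACP09]: gaps can be opened if and only if $Y$ has signature zero. This always holds when $n\equiv3 \bmod 4$.

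**Remark 1.5.** The torus has nonzero higher signature [Lu72]. Hence some periodic metric on $\mathbb R^n$ has a gap in its full Hodge spectrum if and only if $n$ is even. On the other hand, $\sigma(X)$ is a bordism invariant. It vanishes, for instance, when $n=3$ and $[M]$ maps to zero in $H_3(\Gamma;\mathbb Z)$.

**Remark 1.6.** Choosing $g_S$ by P. Guérini's prescription theorem [Gu04], one places the first bands near given values. We do not prescribe their edges exactly.

The main work is to open one very wide gap.

**Lemma 1.7.** *For every $\varepsilon\in(0,1)$ there is a smooth metric $g$ on $M$ such that $\mathrm{Sp}_p(X,g)\cap[\varepsilon,1/\varepsilon]=\emptyset$ for all $p<m$, and also for $p=m$ if (S) holds.*

**Remark 1.8.** If one only requires the degrees $p<m$, the proof gives such a metric in any conformal class.

Sections 2 and 3 prove this lemma with a discontinuous metric. In Section 4 we smooth the metric and attach the sphere.

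## 2. Opening a gap by conformal collapse

### 2.1. Splitting of forms and spectral gaps

A metric will now mean a measurable Riemannian metric on $M$, uniformly equivalent to a smooth one. Forms have complex coefficients and live on $X$. We write $\|\omega\|$ for the $L^2$ norm and $\|\omega\|_d^2=\|\omega\|^2+\|d\omega\|^2$. For a $p$-form,
$$\|\omega\|^2_{h^2g}=\int h^{n-2p}|\omega|_g^2\,dv_g.\tag{2.1}$$

For compact Lipschitz domains $U\subset V\subset M$, let $\mathcal D^p(V)$ be the space of $p$-forms above $V$ with $\|\omega\|_d<\infty$. Let $\mathcal D^p(V,U)$ be the subspace of those which vanish above $U$. These spaces do not depend on the metric. Reflection in a collar, followed by a cut-off, gives a bounded extension operator $E:\mathcal D^p(U)\to\mathcal D^p(M)$. Its values can be supported above any given neighbourhood of $U$.

We say that $V$, with a given metric, is *$\varepsilon$-split in degree $p$* if each $\omega\in\mathcal D^p(V)$ can be written $\omega=\alpha+\beta$ in $\mathcal D^p(V)$, with
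$$\|d\alpha\|\le\varepsilon\|\omega\|_d,\qquad\|\beta\|\le\varepsilon\|\omega\|_d .$$

**Lemma 2.2.** *If $(M,g)$ is $\varepsilon$-split in degree $p$ and $\varepsilon<1/4$, then $\mathrm{Sp}_p(X,g)$ does not meet $[16\varepsilon^2,1/(16\varepsilon^2)]$.*

**Proof.** Let $\lambda>0$ be in the spectrum. Take a sequence of unit forms $\omega$ with $(d^*d-\lambda)\omega\to0$, and split them. Then $\|d\omega\|^2\to\lambda$ and
$$1=\lambda^{-1}\langle d\omega,d\alpha\rangle+\langle\omega,\beta\rangle+o(1).$$
Hence $1\le\varepsilon\sqrt{1+\lambda}\,(\lambda^{-1/2}+1)\le\varepsilon(2+\lambda^{1/2}+\lambda^{-1/2})$. On the stated interval, the last expression is at most $2\varepsilon+\frac12<1$. ∎

### 2.2. Construction of the metric

By (2.1), shrinking a region makes both $\omega$ and $d\omega$ small there as soon as $n-2p-2>0$, that is, for $p<m$. This is the mechanism of [Ja06], which goes back to [CdV86] for functions. The shrunken region may have spectrum near zero on the covering, so we only shrink pieces whose lifts are compact, in successive steps.

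**Lemma 2.3.** *Let $p<m$ and $0<\varepsilon<\varepsilon'<1$. Suppose that $U$ is $\varepsilon$-split in degree $p$, and that $V$ is obtained from $U$ by attaching disjoint handles. Give these handles the metric $t^2g_0$, where $g_0$ is fixed. Then $V$ is $\varepsilon'$-split in degree $p$ for all small $t$.*

**Proof.** Let $\omega\in\mathcal D^p(V)$ with $\|\omega\|_d=1$. Split its restriction above $U$ as $\alpha+\beta$, so that $\|\alpha\|_d,\|\beta\|_d\le3$. By (2.1), the extensions $E\alpha$ and $E\beta$ have norm $\|\cdot\|_d=O(t^{1/2})$ above the handles. The form $\omega_0=\omega-E\alpha-E\beta$ belongs to $\mathcal D^p(V,U)$, and $\|d\omega_0\|\le2$ for small $t$.

Each handle lifts homeomorphically. Thus $\mathcal D^\bullet(V,U)$ is a Hilbert sum of copies of the relative de Rham complexes of finitely many compact handles, and $d$ has closed range on it. By scaling, $\omega_0=\alpha_0+\beta_0$ with $d\alpha_0=0$ and $\|\beta_0\|\le Ct\|d\omega_0\|$. The required splitting is $(E\alpha+\alpha_0)+(E\beta+\beta_0)$. ∎

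Fix a smooth metric $g_0$ and a triangulation of $M$. Choose regular neighbourhoods $U_0\subset\dots\subset U_n=M$ of the skeleta, so that $U_j$ is obtained from $U_{j-1}$ by attaching one $j$-handle for each $j$-simplex. Put $U=U_m$.

In odd dimension we shall also use *tubes*. These are copies of
$$T=S^m\times[0,1]\times B^m$$
embedded in $M\setminus U$, pairwise disjoint, and lifting homeomorphically to $X$. The model $T$ carries its product metric and the closed form $\rho=df\wedge\theta$. Here $f$ is a fixed function on $[0,1]$, equal to $1$ near $0$ and to $0$ near $1$, and $\theta$ is a fixed compactly supported $m$-form of integral $1$ on $B^m$.

The metric $h^2g_0$ is built in three steps, in the following order.

**(a)** Given a small $\delta>0$, put $h=\delta$ on $U_0$. This is a union of balls, so it is $O(\delta)$-split. Attach the handles of index $1,\dots,m$ by Lemma 2.3, with factors $\delta\ge\eta_1\ge\dots\ge\eta_m=:\eta$. Thus $\eta\le h\le\delta$ on $U$, and $h=\eta$ on the $m$-handles.

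**(b)** Choose finitely many tubes, possibly none, and let $U^+$ be their union with $U$. Modify $g_0$ in any way outside $U$, subject to its being the model metric on each tube. Put $h=\eta$ on the tubes, which makes them $O(\eta)$-split.

**(c)** Choose $\kappa\in(0,\eta)$. Pass from $U^+$ to $M$ by attaching handles one at a time, using Lemma 2.3 with factors at most $\kappa$.

At each application of Lemma 2.3 we can take $\varepsilon'-\varepsilon$ as small as we wish. This gives the following.

**Fact 2.4.** *Whatever the choices in (b) and the value of $\kappa$, the factors can be chosen so that $(M,h^2g_0)$ is $C\delta$-split in every degree $p<m$. The constant $C$ depends only on $(U_0,g_0)$ and on the model tube.*

With Lemma 2.2, this treats the degrees $p<m$. If $g_0$ is left unchanged in (b), the metric is conformal to $g_0$. The freedom in (b) will serve for the degree $m$.

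### 2.3. Control of the degree $m$

Let $C_j$ be the space of $\ell^2$ chains of $X$. We identify it with the space $C^j$ of $\ell^2$ cochains, whose differential is $\partial^*$.

Apply de Rham's regularization [dR55] on $M$ with a small parameter, and lift it. It replaces the current of integration on a $j$-simplex $e$ of $X$ by a smooth real $(n-j)$-form $Re$, compactly supported above the interior of $U_j$, and it commutes with the boundary. The *periods* of a form are
$$I\omega(e)=\int\omega\wedge Re,$$
and $Id=\partial^*I$.

For $-1\le i<j$, with $U_{-1}=\emptyset$, the map $I$ identifies the cohomology of $\mathcal D^\bullet(U_j,U_i)$ with the $\ell^2$ cohomology of the corresponding pair of skeleta. Both cohomologies are unreduced. For $j=i+1$ this is de Rham's theorem on each handle, and the general case follows from the five lemma (compare [Do77]).

We need a right inverse of $I$. Let $(x,y)\in B^j\times B^{n-j}$ be coordinates on the handle of $e$. Using a collar of $U_j$, extend them to disjoint boxes $|x|\le\frac12$, $|y|\le3$. Put
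$$We=\chi(|y|)\,\theta_e(x),$$
where $\theta_e$ is a $j$-form of integral $1$ supported in $|x|<\frac12$, and $\chi$ equals $1$ on $[0,2]$ and vanishes near $3$. Then $IW=\mathrm{id}$, and $We$ is closed above $U_j$.

We treat each lifted tube as an additional $m$-simplex, for which $Re$ is the corresponding copy of $\rho$. Let $\mathcal C$ be the $\ell^2$ space on the $m$-simplices and the tubes of $X$. From now on, the periods of an $m$-form are an element of $\mathcal C$.

For $c\in\mathcal C$, let $\Theta c$ be the closed form above $U^+$ defined as follows. Above $U$ it equals $Wc$. On each tube it is the multiple of the volume form of $S^m$ whose period is given by $c$. It is supported where $h=\eta$, and $I\Theta=\mathrm{id}$.

Put $\nu=n-2m\in\{1,2\}$. The weights in (2.1) are $h^\nu$ for $m$-forms and $h^{\nu-2}$ for $(m+1)$-forms.

**Lemma 2.5.** *There is a constant $C_0$, independent of the choices in (a) and (b), with the following property. If $\kappa$ is small enough, then every $\omega\in\mathcal D^m(M)$ satisfies, for the metric $h^2g_0$,*
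$$\|I\omega\|\le C_0\,\eta^{-\nu/2}\|\omega\|,\tag{2.6}$$
$$\inf_{\phi\in\mathcal D^{m-1}(M)}\|\omega-d\phi\|\le C_0\big(\delta\|d\omega\|+\eta^{\nu/2}\|I\omega\|\big).\tag{2.7}$$

**Proof.** Inequality (2.6) holds because the forms $Re$ are supported above $U^+$, where $h\ge\eta$. For (2.7) we glue primitives, as in J. McGowan's method [Mc93]. The subscript $0$ denotes norms for $g_0$.

*Above $U^+$.* There is no cohomology in degree $m+1$. By the open mapping theorem, $d\omega=d\psi$ above $U^+$, with $\|\psi\|_0\le C\|d\omega\|_0$, both norms being taken above $U^+$. The constant depends only on $(U,g_0)$, the covering and the model tube.

After subtracting $\Theta I\psi$, we may assume that $I\psi=0$. Put $c=I\omega$. The form $\omega-\Theta c-\psi$ is closed with zero periods, so
$$\omega=d\phi+\Theta c+\psi\quad\text{above }U^+.$$
Since $h\le\delta$, we have $\|\psi\|\le C\delta^{\nu/2}\delta^{(2-\nu)/2}\|d\omega\|=C\delta\|d\omega\|$. Also $\|\Theta c\|\le C\eta^{\nu/2}\|c\|$.

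*Outside $U^+$.* Constants $C'$ may now depend on (b), but not on (c). Put $u=E(\Theta c+\psi)$ and $\omega_0=\omega-dE\phi-u$. Then $\omega_0\in\mathcal D^m(M,U^+)$ and
$$\|u\|_0+\|d\omega_0\|_0\le C'(\|d\omega\|_0+\|c\|).$$

The cochain complex of the pair $(M,U)$ starts in degree $m+1$. So $\mathcal D^\bullet(M,U)$ has no cohomology in degree $m$, and its closed $(m+1)$-forms are exact precisely when their periods vanish. In particular $d\mathcal D^m(M,U)$ is closed. It follows that $\omega_0=d\phi_0+\psi_0$, with $\psi_0\in\mathcal D^m(M,U)$ and $\|\psi_0\|_0\le C'\|d\omega_0\|_0$.

On the tubes, $\psi_0=-d\phi_0$ is exact. It therefore has a primitive $\phi_1$ there with $\|\phi_1\|_0\le C'\|\psi_0\|_0$. Extend $\phi_1$ with support away from $U$. Then $\psi_1=\psi_0-dE\phi_1$ vanishes above $U^+$.

Modulo an exact form, $\omega$ equals $u+\psi_1$. Above $U^+$ this form is $\Theta c+\psi$. Elsewhere, its norm is at most $C'\kappa^{\nu/2}(\|d\omega\|+\|c\|)$, because $\|d\omega\|_0\le\|d\omega\|$. It remains to take $\kappa$ small. ∎

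### 2.4. Even dimension

Let $n=2m+2$. We use no tubes. For an $m$-simplex $e$, the form $dWe$ is supported in the shell
$$\{|x|\le\tfrac12,\ 2\le|y|\le3\}\cong B^m\times[2,3]\times S^{m+1}.$$
These shells are disjoint and lie outside $U$. In step (b), take $g_0=dx^2+dr^2+a^2g_{S^{m+1}}$ on them.

The norm of an $(m+1)$-form is conformally invariant. So $\|dWc\|^2\le Ca^{m+1}\|c\|^2$, whatever happens in step (c). Choose $a$ so that $\|dWc\|\le\delta\eta\|c\|$, and then choose $\kappa$ by Lemma 2.5.

Given $\omega\in\mathcal D^m(M)$, put $\omega'=WI\omega$. By (2.6), $\|d\omega'\|\le C_0\delta\|\omega\|$. The form $\omega-\omega'$ has zero periods. By (2.7), it is the sum of an exact form and a form of norm $O(\delta)\|\omega\|_d$. Thus $M$ is $O(\delta)$-split in degree $m$ as well. This proves Lemma 1.7 in even dimension, up to smoothing.

## 3. The role of the signature

Now $n=2m+1$ and the covering is normal. The weight of $(m+1)$-forms is $h^{-1}$, so we can no longer cut off forms in the shrunken region. We look instead for forms which are closed outside $U^+$ and have prescribed periods. This is a problem about linking numbers.

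### 3.1. The linking relation

Put $s=(-1)^{m+1}$. For $\omega,\omega'\in\mathcal D^m(M)$, Stokes' formula reads
$$\int\omega\wedge d\omega'=s\int d\omega\wedge\omega'=s\int\omega'\wedge d\omega.\tag{3.1}$$

The maps $\varphi=IR:C_j\to C^{n-j}$ are matrices over $\mathbb R\Gamma$. They form a graded symmetric chain equivalence which represents Poincaré duality, since the wedge product induces the cup product. As $2$ is invertible in $A$, the homotopy class of $\varphi$ determines the Poincaré structure. Thus $(C^\bullet,\varphi)$ represents $\sigma(X)$ (see also [HR05]). Consider
$$L=\{(s\,\partial x,\ \varphi x+\partial^*y):x\in C_{m+1},\ y\in C^{m-1}\}\subset C_m\oplus C^m.\tag{3.2}$$

Every pair $(z,c)\in L$ is realized by a form. Indeed, $\omega=Rx+dWy$ satisfies $d\omega=Rz$ and $I\omega=c$.

Definition (3.2) also makes sense at the level of $A$-modules, and for any Poincaré complex. We use two results of A. Ranicki ([Ra80], Part I, Proposition 4.3 and §5; [Ra81], §1.6). Recall that a *formation* is a hyperbolic form together with two Lagrangian direct summands.

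**Theorem 3.3 (Ranicki).** *Let $(C^\bullet,\varphi)$ be a $(2m+1)$-dimensional Poincaré complex of finitely generated projective modules over a ring with involution containing $1/2$.*

1. *The module $L$ is a Lagrangian direct summand for the form $\langle c,z'\rangle-s\langle z,c'\rangle$. Up to sign, the class of the complex is that of the formation with Lagrangians $\{z=0\}$ and $L$.*
2. *A formation represents zero if and only if it is stably isomorphic to a boundary. Here a boundary has Lagrangians $\{z=0\}$ and $\{z=Sc\}$, with $S^*=sS$. Stable means up to adding formations with Lagrangians $\{z=0\}$ and $\{c=0\}$.*

On $\ell^2$ spaces we regard $L$ as a linear relation $z\mapsto c$. Assertion 1 says that $\sqrt s\,L$ is a self-adjoint relation. Such a relation is the sum of a self-adjoint operator on a closed subspace and of the value $\infty$ on its orthogonal complement. So the spectrum of $L$ is real if $s=1$ and imaginary if $s=-1$. For a bounded operator $V$, we write $L+V=\{(z,c+Vz):(z,c)\in L\}$.

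**Lemma 3.4.** *Suppose that $\sigma(X)=0$, and let $\Lambda>1$. There are matrices $B$ and $F$ over $\mathbb Z\Gamma$, with $F^*=sF$ and with all diagonal entries of $F$ equal to zero, such that the relation*
$$\mathcal L=\begin{pmatrix}L&B\\ sB^*&F\end{pmatrix}$$
*has no spectrum of modulus in $[1,\Lambda]$.*

**Proof.** Apply Theorem 3.3. After adding a complementary projective module on both sides, we may assume that the stabilization of $L$ is $L_0=L\oplus0$, where $0$ is the zero operator on a free module.

An isometry of hyperbolic forms which preserves $\{z=0\}$ has the form
$$(z,c)\mapsto\big((a^*)^{-1}z,\ a(c+V_0z)\big),\qquad V_0^*=sV_0.$$
A direct summand of a free $A$-module is the range of an orthogonal projection. We thus obtain matrices over $A$, namely $V_0$, a projection $Q$, and $S=QSQ=sS^*$, such that
$$L_0+V_0=\{(Sc+z,\ c):c\in\operatorname{im}Q,\ z\in\ker Q\}.$$
This relation is $0$ on $\ker Q$ and $S^{-1}$ on $\operatorname{im}Q$.

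Put $V=V_0+tS^*$ with $t>0$. For real $x\ne0$ we have $|x^{-1}+tx|\ge2\sqrt t$. So, for large $t$, the nonzero spectrum of $L_0+V$ has modulus at least $\Lambda+1$. Choose a matrix $Z$ over $\mathbb Q\Gamma$ with $\|Z+sZ^*-V\|\le\frac12$. For $\sqrt s\,\mu$ real and $1\le|\mu|\le\Lambda$, the relation $L_0+Z+sZ^*-\mu$ then has an inverse of norm at most $2$.

To obtain integer coefficients, put
$$B_0=(-Z,\ 1),\qquad J=\begin{pmatrix}0&1\\ s&0\end{pmatrix},\qquad \mathcal L=\begin{pmatrix}L_0&\ell B_0\\ s\ell B_0^*&\ell^2J\end{pmatrix},$$
where the integer $\ell$ is a multiple of the denominators of $Z$. This relation has the required form. The Schur complement of $\ell^2J-\mu$ in $\mathcal L-\mu$ is
$$L_0-\mu-sB_0(J-\mu\ell^{-2})^{-1}B_0^*.$$
Since $J^{-1}=sJ$, the last term tends in norm to $-B_0JB_0^*=Z+sZ^*$ as $\ell\to\infty$, uniformly in $\mu$. So $\mathcal L-\mu$ is invertible for large $\ell$. ∎

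### 3.2. Construction of the tubes

We now realize $B$ and $F$ as linking numbers. The construction is modelled on Wall's realization of surgery obstructions [Wa70].

**Lemma 3.5.** *Let $B$ and $F$ be as in Lemma 3.4. There is a family of tubes, one for each row of $F$, such that for every $(z,c)\in\mathcal L\subset\mathcal C\oplus\mathcal C$ there is $\omega\in\mathcal D^m(M)$ with $d\omega=Rz$ and $I\omega=c$.*

**Proof.** We construct tubes $T_i$ by induction, each with a preferred lift and the corresponding form $\rho_i$ on $X$. At the same time we construct compactly supported forms $w_i$ with $dw_i=\rho_i$.

Let $U'$ be the union of $U$ and of $T_1,\dots,T_{i-1}$. The $i$-th columns of $B$ and $F$ assign integers to the $m$-simplices of $X$ and to the lifts of the earlier tubes, and finitely many of these integers are nonzero. For each of them, take that many parallel cocore discs, of dimension $m+1$, in the corresponding handle or tube, oriented according to the sign. Choose them with disjoint projections in $M$, and enlarge them slightly so that their boundaries lie outside $U'$.

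The set $U'$ is a regular neighbourhood of a complex of codimension $m+1\ge2$. Its complement is therefore connected and surjects onto $\pi_1(M)$. So we can join our discs to a small base disc by thin bands, compatible with the orientations, whose projections are embedded, disjoint, and outside $U'$. We obtain a disc $D_i\subset X$ which embeds in $M$, meets the preimage of $U'$ only in the chosen cocores, and has the prescribed intersection numbers.

Take a thin neighbourhood $D_i\times B^m$ and a thin collar $S^m\times[0,1]$ of $\partial D_i$. Let $T_i$ be the projection of $S^m\times[0,1]\times B^m$. Put $w_i=f\theta$, where $f$ is extended by $1$ to the rest of $D_i$. Then $dw_i=\rho_i$.

Above $U'$ the form $w_i$ is closed, and its periods are the intersection numbers of $D_i$. Its periods on the lifts of $T_i$ vanish, because $\theta\wedge\theta=0$ and $D_i\times B^m$ embeds in $M$. Its periods on later tubes are determined by (3.1), and they are the required ones because $F^*=sF$. Thus $Iw_i$ is the $i$-th column of $\binom BF$.

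Finally, let $\omega$ realize $(z,c)\in L$. By (3.1), its periods on the tubes are $sB^*z$. Let $j$ be an $\ell^2$ family of coefficients on the lifted tubes, and add to $\omega$ the corresponding combination of translates of the $w_i$. The resulting form has differential $R(z,j)$ and periods $(c+Bj,\ sB^*z+Fj)$. ∎

We can now finish the construction. After step (a), apply Lemma 3.4 with $\Lambda=1/(\delta\eta)$. Use the tubes of Lemma 3.5 in step (b), and choose $\kappa$ by Lemma 2.5. Below, $C$ is independent of all these choices.

Since $h\ge\eta$ on $U^+$, we have $\|Rz\|\le C\eta^{-1/2}\|z\|$ for $z\in\mathcal C$. The spectral theorem for $\mathcal L$ gives an orthogonal decomposition $\mathcal C=\mathcal C_0\oplus\mathcal C_\infty$ such that:

- each $z\in\mathcal C_0$ occurs in a pair $(z,c)\in\mathcal L$ with $\|c\|\le\|z\|$;
- each $c\in\mathcal C_\infty$ occurs in a pair $(z,c)\in\mathcal L$ with $\|z\|\le\|c\|/\Lambda$.

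Let $\omega\in\mathcal D^m(M)$, and write $I\omega=c_0+c_\infty$. By Lemma 3.5 and (2.6), there is a form $\omega'$ with $I\omega'=c_\infty$ and
$$\|d\omega'\|\le C\eta^{-1/2}\Lambda^{-1}\|I\omega\|\le C\delta\|\omega\|.$$

There is also a form $\omega_1$ with $d\omega_1=Rc_0$ and $\|I\omega_1\|\le\|c_0\|$. By (3.1), for every $\phi\in\mathcal D^{m-1}(M)$,
$$\|c_0\|^2=\int\omega\wedge\overline{d\omega_1}=s\int d\omega\wedge\overline{(\omega_1-d\phi)}.$$
Applying (2.7) to $\omega_1$ gives
$$\|c_0\|^2\le C\|d\omega\|\,(\delta\eta^{-1/2}+\eta^{1/2})\,\|c_0\|,$$
and hence $\eta^{1/2}\|c_0\|\le C\delta\|d\omega\|$.

The periods of $\omega-\omega'$ are $c_0$. By (2.7) again, $\omega-\omega'$ is the sum of an exact form and a form of norm at most $C\delta\|\omega\|_d$. So $M$ is $C\delta$-split in degree $m$. With Fact 2.4, this proves Lemma 1.7 in odd dimension, up to smoothing.

### 3.3. The obstruction

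We prove $1\Rightarrow3$ in Theorem 1.3. Suppose that some $\lambda>0$ is not in the spectrum of $\Delta$ on all forms. Let $\Pi$ be the spectral projection on $[0,\lambda]$, and put $G=d^*\Delta^{-1}(1-\Pi)$. Then $1-\Pi=dG+Gd$.

The operators $\Pi$, $d\Pi$ and $G$ are real. They are graded components of continuous functions of $d+d^*$ which vanish at infinity. By ellipticity and finite propagation speed, they belong to $A\otimes\mathcal K$, where $\mathcal K$ is the algebra of compact operators on the $L^2$ forms of a fundamental domain. Thus $\Pi$ defines a complex $P^\bullet$ of finitely generated projective $A$-modules. Since $\Pi$ commutes with the Hodge star, the wedge product gives isomorphisms $\varphi_P:(P^j)^*\to P^{n-j}$.

The map $I\Pi:P^\bullet\to C^\bullet$ induces an isomorphism on unreduced $\ell^2$ cohomology. The Laplacian of its mapping cone is therefore invertible, so $I\Pi$ is a chain equivalence over $A$. It carries $\varphi_P$ to $I\Pi R$, which is homotopic to $\varphi=IR$ through $IGR$. Hence $(P^\bullet,\varphi_P)$ represents $\sigma(X)$.

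For this complex, the Lagrangian (3.2) contains the graph of $s\,\partial\varphi_P^{-1}$, and so is equal to it. The formation is a boundary, and $\sigma(X)=0$ by Theorem 3.3. ∎

## 4. Convergence and prescription of the spectrum

Two modifications of the metric remain, and both will be controlled by the same test form. Put
$$b(u,v)=\langle du,dv\rangle-\lambda\langle u,v\rangle,$$
where $\lambda$ ranges over a compact set $K\subset(0,\infty)$ disjoint from $\mathrm{Sp}_p$. Write a form $u$ as $u'+u''$, with $u'$ closed and $u''$ orthogonal to the closed forms. Then $v=(d^*d-\lambda)^{-1}u''$ satisfies
$$b(u,v)=\|u''\|^2,\qquad d^*v=0,\qquad\|v\|+\|dv\|+\|d^*dv\|\le C\|u\|.\tag{4.1}$$

### 4.1. Smoothing the metric

**Lemma 4.2.** *Let $g_j$ be metrics converging almost everywhere to $g$, and equivalent to $g$ uniformly in $j$. If $K$ does not meet $\mathrm{Sp}_p(X,g)$, then it does not meet $\mathrm{Sp}_p(X,g_j)$ for large $j$.*

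**Proof.** On the closed manifold $M$, the intersection of the domains of $d$ and $d^*$ embeds compactly in $L^2$, also for a measurable metric [Te83]. Use a partition of unity with evenly covered supports, and sum over the lifts. This shows that the norm of a form $w$ above a set of small measure in $M$ is $o(1)(\|w\|+\|dw\|+\|d^*w\|)$.

Suppose the lemma is false. Along a subsequence, there are $\lambda_j\in K$ and forms $u_j$ which, for the metric $g_j$, have norm $1$, are orthogonal to the closed forms, and satisfy $(d^*d-\lambda_j)u_j\to0$. Define $u_j''$ and $v_j$ using $g$.

The estimate above applies to $v_j$ and to $dv_j$. By Egorov's theorem, $b_g(u_j,v_j)=b_{g_j}(u_j,v_j)+o(1)=o(1)$. So $u_j''\to0$ by (4.1). This contradicts $1=\langle u_j,u_j''\rangle_{g_j}$. ∎

Mollifying the metrics of Sections 2 and 3 now completes the proof of Lemma 1.7. To obtain Remark 1.8, mollify $h$ only.

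### 4.2. Attaching a sphere

Let $g$ and $g_S$ be smooth metrics on $M$ and $S^n$. Remove a ball of radius $t$ from each manifold, glue the boundaries, and let $r$ denote the distance to the removed centres. Choose a smooth metric $g_t$ on $M\#S^n\cong M$ which is unchanged for $r\ge2t$. We require it to be equivalent, uniformly in $t$, to the original metrics on the two halves of the neck.

Let $X_0$ be the disjoint union of $(X,g)$ and of one copy of $(S^n,g_S)$ for each sheet. The next lemma is a version for coverings of the convergence theorem for thin handles of [AC95], which is also used in [Ja06].

**Lemma 4.3.** *Let $p\le m$. A compact set $K\subset(0,\infty)$ disjoint from $\mathrm{Sp}_p(X_0)$ is disjoint from $\mathrm{Sp}_p(X,g_t)$ for small $t$. Moreover, the distance from each point of $\mathrm{Sp}_p(S^n,g_S)$ to $\mathrm{Sp}_p(X,g_t)$ tends to zero with $t$.*

**Proof.** Choose a cut-off $\chi$ which vanishes for $r\le4t$, equals $1$ for $r\ge\sqrt t$, and satisfies $|d\chi|\le C/(r|\log t|)$. Since $n\ge3$, Hardy's inequality $\|w/r\|\le C\|w\|_{H^1}$ holds on the balls. It also holds, uniformly in $t$, on the balls deprived of $\{r<t\}$.

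Suppose the first assertion is false. For a sequence $t\to0$, there are then $\lambda\in K$ and unit forms $\omega$ on $(X,g_t)$, orthogonal to the closed forms, with $(d^*d-\lambda)\omega\to0$. We first modify $\omega$ so that it vanishes on the necks.

If $p=0$, put $u=\chi\omega$. By Hardy's inequality, $\|u\|_d\le C$ and $\|u-\omega\|\to0$.

If $p\ge1$, then $p\le n-2$, and the necks $\{r\le4t\}$ have no cohomology in degree $p$. By scaling, we can write $\omega=d\phi+\psi$ on them, with $\|\phi\|+\|\psi\|\le Ct$. Take $\chi_1$ equal to $1$ for $r\le3t$ and supported in $r<4t$, with $|d\chi_1|\le C/t$. Put
$$u=\omega-d(\chi_1\phi)-\chi_1\psi.$$
Again $\|u\|_d\le C$, and $\omega-u$ is exact up to an error $O(t)$.

In both cases $u$ vanishes for $r\le3t$, so it can be regarded as a form on $X_0$. Define $u'$, $u''$ and $v$ on $X_0$. By (4.1) and elliptic regularity, $v$ and $dv$ are bounded in $H^1$. Hardy's inequality shows that $v$ and $\chi v$ have norm $\|\cdot\|_d=o(1)$ on $\{r\le\sqrt t\}$. Outside this set $u=\omega$, and therefore
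$$\|u''\|^2=b(u,v)=b_{g_t}(\omega,\chi v)+o(1)=o(1).$$

If $p=0$, the function $u'$ is locally constant. Thus $\omega=\chi u'+o(1)$ and $\|d(\chi u')\|\to0$. This gives $1=\lambda^{-1}\langle d\omega,d(\chi u')\rangle+o(1)=o(1)$, a contradiction.

If $p\ge1$, then $u'=-u''$ on the balls $r\le3t$. So $u'=d\phi'$ there, with $\|\phi'\|=o(t)$. Take $\chi_2$ equal to $1$ for $r\le2t$ and supported in $r<3t$, with $|d\chi_2|\le C/t$. The form $u'-d(\chi_2\phi')$ is closed on $(X,g_t)$ and differs from $u$ by $o(1)$. Hence the distance from $\omega$ to the closed forms tends to zero, which is again a contradiction.

For the second assertion, let $u$ be a $p$-form on one of the spheres with $d^*du=\lambda u$ and $\lambda>0$. For every $w\in\mathcal D^p(M)$ we have $b(u,\chi w)=0$ on that sphere. Since $u$ and $du$ are bounded,
$$|b_{g_t}(\chi u,w)|\le C\|d\chi\|_{L^2(S^n)}\|w\|_d=o(1)\|w\|_d.$$
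As $\|\chi u\|\to\|u\|$, the distance from $\lambda$ to the spectrum tends to zero. ∎

To prove Theorem 1.2, we may assume $\varepsilon<1$. Take the metric $g$ given by Lemma 1.7. In each of the degrees concerned, apply Lemma 4.3 to
$$K=\{\lambda\in[\varepsilon,1/\varepsilon]:\operatorname{dist}(\lambda,\mathrm{Sp}_p(S^n,g_S))\ge\varepsilon\}.$$
For small $t$, the metric $g_t$ has both required properties.

Taking the round sphere and using (1.1), we obtain $3\Rightarrow2$ in Theorem 1.3. The implication $2\Rightarrow1$ is immediate, and $1\Rightarrow3$ was proved in §3.3. ∎
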